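# Spectral density of disordered graphs with general interactions: an expansion to all orders at real energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ensemble-averaged spectral density is studied for a graph of $N$ nodes with independent random on-site energies and a real symmetric interaction matrix $V$. An asymptotic expansion to all orders, with rigorous error bounds at real energies inside the band, is derived in the parameter $\theta=\max_{ij}|[V(1-iV)^{-1}]_{ij}|$. It holds whenever $\theta\le(\ln N)^{-4}$, with no further restriction on the rank, norm or geometry of $V$. For interactions that decay with distance, the bounds are uniform in $N$. The first correction is the determinant formula proposed by Taraskin for polynomial interactions on the fully-connected graph. For the electronic problem this formula is proved with the optimal error $O(N^{-2})$. It is then extended to interactions of high rank and to Euclidean interactions of large fixed range. Normal, box and Cauchy distributions are covered.

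## I. Introduction

The density of states (DOS) of a disordered network enters most calculations of its electronic and relaxation properties. What is usually needed is the DOS averaged over disorder and evaluated at a real energy. This is known exactly in only a few cases, notably for Cauchy-distributed on-site energies [1].

Taraskin [2] considered a fully-connected graph (FCG) with polynomial interactions, for which the interaction matrix has rank $n\ll N$. The main result of that paper expresses the averaged DOS as the distribution of the shifted on-site energies plus a $1/N$ term given by the phase of an $n\times n$ determinant. The derivation replaces macroscopic sums by their means and gives no error bound. For Euclidean interactions, the formula was argued to apply when the range is comparable with the size of the system. The rank-one case has been studied in more detail in Refs. [3–5].

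Formal expansions in the inverse range or coordination number are classical in the theory of alloys [6–9]. The rigorous infinite-range limits of Ref. [10] concern the integrated DOS. At real energies, rigorous expansions are known at strong disorder [11–13]. They sum over walks, and require the matrix $(|V_{ij}|)$ to be small compared with the disorder. Related regularity results require strong disorder [14,15], localization [16], or a nearly Cauchy distribution [17]. At weak disorder, a local law close to the real axis has recently been obtained for nearest-neighbour lattices [18]. For general distributions, none of these results gives the DOS when the interactions are spread over many nodes and their total strength is comparable with the disorder or larger.

The aim of this paper is to solve the problem in that regime. The formal series we use is the usual locator expansion [6]. The proof borrows contour deformation from Refs. [11,12], damping by Cauchy convolution from Ref. [1], the augmented space from Ref. [19], and exponential weights from Ref. [20]. The new result, to our knowledge, is the bound on the remainder at real energies, which is uniform in the rank and strength of the interactions.

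Section II formulates the problem and Sec. III gives simple examples. The general solution and its applications are in Sec. IV. Sections V and VI contain the limitations and conclusions. The main theorem is proved in Appendices A and B.

## II. Formulation of the problem

Consider the Hamiltonian

$$
H=\sum_{j}\epsilon_j|j\rangle\langle j|-\sum_{i,j}V_{ij}|i\rangle\langle j| ,\tag{2.1}
$$

where $V$ is a fixed real symmetric $N\times N$ matrix and the $\epsilon_j$ are independent, with densities $\rho_j$. The model of Ref. [2] has

$$
\epsilon_j=\epsilon_j^0+b_j,\qquad b_j=\gamma\sum_{l\ne j}V_{jl}+V_{jj},\tag{2.2}
$$

where $\epsilon_j^0$ are the bare energies, and $\gamma=0$ for the electronic problem. If $V$ is random and independent of the bare energies, we first condition on it.

Let $G(z)=(z-H)^{-1}$, and let $\langle\cdot\rangle$ denote the average over on-site energies. The Schur complement formula gives $G_{aa}=(w-\epsilon_a)^{-1}$, where $w$ does not depend on $\epsilon_a$ and $\operatorname{Im}w\ge\operatorname{Im}z>0$. This yields Wegner's bound [21],

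$$
0\le-\operatorname{Im}\int\rho_a(\epsilon_a)\,G_{aa}\,d\epsilon_a\le\pi\sup\rho_a .\tag{2.3}
$$

The averaged spectrum therefore has a bounded density. For almost every $E$ it equals

$$
\langle g(E)\rangle=-\frac1{\pi N}\lim_{\eta_0\downarrow0}\sum_a\operatorname{Im}\langle G_{aa}(E+i\eta_0)\rangle .\tag{2.4}
$$

Formulas for $\langle g(E)\rangle$ below are meant in this sense.

Fix $K\ge1$, put $\delta=1/K$, and let $|E|\le K$. For every $j$ we assume:

- **(H1)** The function $(1+\epsilon^2)\rho_j(\epsilon)$ is bounded by $K$ and has total variation at most $K$.
- **(H2)** For real $\epsilon$ with $|\epsilon-E|<2\delta$, the density $\rho_j$ agrees with a function holomorphic and bounded by $K$ in the disc $|\epsilon-E|<2\delta$.
- **(H3)** $\rho_j(E)\ge\delta$.

For suitable $K$, these hold for normal and Cauchy distributions on any bounded energy interval. They hold for the box distribution on any closed interval inside the box. Positive constants $C,c$ depend only on $K$ and may change from line to line. A subscript indicates a further dependence. In the applications, constants may also depend on the fixed parameters of the example.

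Let $\Gamma$ be the real axis with $[E-\delta,E+\delta]$ replaced by the lower semicircle. Let $d\mu_j=\rho_j(\epsilon)d\epsilon$ on $\Gamma$. This complex measure has mass one and total variation at most $1+\pi$. Call a function *admissible* if it is bounded and continuous on the closed lower half-plane and holomorphic inside it. For such a function, Cauchy's theorem gives

$$
\langle F(\epsilon_j)\rangle=\int_\Gamma F\,d\mu_j .\tag{2.5}
$$

We write $[\,\cdot\,]_\Gamma$ for integration with respect to $\prod_j\mu_j$, and define

$$
f_j=\frac1{E-\epsilon_j},\qquad m_j=[f_j]_\Gamma,\qquad \xi_j=f_j-m_j .
$$

Thus $m_j$ is the boundary value of the Stieltjes transform of $\rho_j$, and $\operatorname{Im}m_j=-\pi\rho_j(E)$. With primes denoting energy derivatives,

$$
[f_j^{\,r+1}]_\Gamma=\frac{(-1)^r}{r!}\,m_j^{(r)},\qquad \kappa_j\equiv[\xi_j^2]_\Gamma=-m_j'-m_j^2 .
$$

Symbols without a node index denote the corresponding diagonal matrices. Finally, put

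$$
T=V(1+mV)^{-1},\qquad \theta(V)=\max_{i,j}\big|[V(1-iV)^{-1}]_{ij}\big| .\tag{2.6}
$$

The number $\theta(V)$ depends neither on the energy nor on the disorder.

## III. Simple examples

### A. Lloyd's model

For Cauchy densities, $m_j'=-m_j^2$ and $\langle G\rangle=(m^{-1}+V)^{-1}=m-mTm$ [1]. Hence, for every $V$,

$$
\langle\operatorname{Tr}G\rangle=\sum_jm_j+\frac{d}{dE}\ln\det(1+mV).\tag{3.1}
$$

This has the form of the result of Ref. [2], but it does not come from self-averaging. For identically distributed Cauchy energies, $N^{-1}\sum_j(E-\epsilon_j)^{-1}$ is real and has the same Cauchy law for every $N$. A Cauchy limit also arises for other smooth densities that are positive at $E$ [22]. The macroscopic sums therefore do not concentrate on the real axis, and a different argument is needed.

### B. Size of the expansion parameter

The identity $V(1-iV)^{-1}=V+iV(1-iV)^{-1}V$ gives

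$$
\theta(V)\le\max_{i,j}|V_{ij}|+\max_i\sum_jV_{ij}^2 .\tag{3.2}
$$

If $|x/(1-ix)|\le\chi(x)$ on the spectrum of $V$, the Cauchy–Schwarz inequality in the eigenbasis gives $\theta(V)\le\max_i\chi(V)_{ii}$. In particular, if $P$ is the orthogonal projector onto any subspace containing the range of $V$, then

$$
\theta(V)\le\max_iP_{ii},\tag{3.3}
$$

however strong the interactions are. For positive semidefinite $V$, take $\chi(x)=\sqrt2\,x/(1+x)$. Minimizing a quadratic form then gives

$$
\theta(V)\le\sqrt2\,\max_i\min_{u\in\mathbb R^N}\big\{\|u\|^2+(e_i-u)^TV(e_i-u)\big\},\tag{3.4}
$$

where $e_i$ is a coordinate vector. Indeed, the minimum equals $[V(1+V)^{-1}]_{ii}$.

## IV. General interactions

### A. General solution

Define

$$
c_k(a)=(-1)^{k+1}\Big[f_a^2\,\big(T(\xi T)^k\big)_{aa}\Big]_\Gamma,\qquad k\ge0 .\tag{4.1}
$$

These are explicit polynomials in the entries of $T$, the $m_j$ and their derivatives.

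**Theorem.** *Assume (H1)–(H3). Suppose that numbers $M\ge3$ and $\theta\ge\theta(V)$, and a pseudometric $d_{ij}$ on the nodes, satisfy*

$$
\frac1M\le\theta\le\frac1{(\ln M)^4},\qquad
\max_i\sum_je^{-d_{ij}}\le M,\qquad
\max_i\sum_j|V_{ij}|\,(e^{2d_{ij}}-1)\le\theta .\tag{4.2}
$$

*Then $|c_k(a)|\le C_k\theta^{1+\lceil k/2\rceil}$. For every node $a$ and every integer $p\ge1$,*

$$
\limsup_{\eta_0\downarrow0}\Big|\operatorname{Im}\Big\{\langle G_{aa}(E+i\eta_0)\rangle-m_a-\sum_{k=0}^{2p-2}c_k(a)\Big\}\Big|\le C_p\,\theta^{p+1}.\tag{4.3}
$$

*The constants do not depend on $N$, $V$, $M$ or $d_{ij}$.*

The choice $d_{ij}=0$, $M=N$ satisfies the last two conditions in (4.2) for every $V$. For large $N$, the only requirement on the interactions is then $\theta(V)\le(\ln N)^{-4}$. For decaying interactions, $M$ is an effective volume and can be chosen independently of $N$.

The obstacle in the proof is that $f_j$ has infinite variance at real energies. We replace it by a function of size $O(\ln M)$. The difference is large on the real axis but very small on $\Gamma$, so it is negligible when averaged against an admissible function. The series in the truncated variables can then be estimated in mean square.

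The first coefficients are

$$
c_0=m_a'T_{aa},\qquad c_1=-\tfrac12\kappa_a'T_{aa}^2,\qquad c_2=m_a'\sum_j\kappa_jT_{aj}^2T_{jj}+O(\theta^3).
$$

Here we used $[\xi_j]_\Gamma=0$, $\kappa_a'=-2[f_a^2\xi_a]_\Gamma$, and $|T_{ij}|\le C\theta$ (Lemma 1 in Appendix A). Since $T'=-Tm'T$, summing (4.3) over $a$ for $p=2$ gives

$$
\langle g(E)\rangle=\frac1N\sum_j\rho_j(E)-\frac1{\pi N}\operatorname{Im}\frac{d}{dE}\Big\{\ln\det(1+mV)-\frac12\sum_j\kappa_jT_{jj}^2\Big\}+O(\theta^3).\tag{4.4}
$$

The determinant term is $O(\theta)$ and the next one is $O(\theta^2)$.

The order of the error in the determinant formula cannot be improved. Take $V_{ij}=J/N$ with $J\neq0$, and identical normal densities. The $\kappa$ term in (4.4) is then

$$
\frac{J^2}{2\pi N^2}\,\frac d{dE}\operatorname{Im}\frac{\kappa}{(1+Jm)^2}.
$$

It does not vanish identically. Indeed, $\kappa/(1+Jm)^2$ is non-constant, holomorphic in the upper half-plane, and tends to zero at infinity, so its imaginary part is not constant on the real axis.

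### B. Polynomial interactions

Let $V_{ij}=\varphi_i^T\alpha\varphi_j$ with $\varphi_i=(1,\phi_i,\dots,\phi_i^{n-1})^T$ and $n$ fixed, as in Ref. [2]. The symmetric matrix $\alpha$ is bounded and may depend on $N$. The $\phi_i$ are independent and identically distributed, with bounded support containing at least $n$ points. A bar denotes the average over them.

Take $\gamma=0$ and bare energies with a common density $\rho$. Assume that $\rho(\cdot-V_{ii})$ satisfies (H1)–(H3) for all values of $\phi_i$. This is automatic for normal $\rho$. Put $\mathsf a=N^{-1}\sum_jm_j\varphi_j\varphi_j^T$. Then

$$
\overline{\langle g(E)\rangle}=\overline{\rho(E-V_{11})}-\frac1{\pi N}\operatorname{Im}\frac d{dE}\ln\det(1+N\,\overline{\mathsf a}\,\alpha)+O(N^{-2}).\tag{4.5}
$$

This is the main formula of Ref. [2] for the electronic problem, now with an error bound.

To prove it, note that $\overline{\varphi_1\varphi_1^T}$ is positive definite. By Hoeffding's inequality, $\sum_j\varphi_j\varphi_j^T\ge cN$ outside an event of probability at most $Ce^{-cN}$. That event is negligible by (2.3). On its complement, (3.3) gives $\theta(V)\le C/N$, so the theorem applies with $M=N$ and $p=1$.

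We have $\det(1+mV)=\det(1+N\mathsf a\alpha)$. Its logarithmic derivative is $\operatorname{Tr}(\mathsf a'\tau[\mathsf a])$, where $\tau[\mathsf a]=N\alpha(1+N\mathsf a\alpha)^{-1}$. Both $-\operatorname{Im}\mathsf a$ and $-\operatorname{Im}\overline{\mathsf a}$ are bounded below by $c$. The argument for Eq. (A1) therefore bounds $\tau[\mathsf a]$ and $\tau[\overline{\mathsf a}]$ by $C$.

Apply the resolvent identity twice to expand $\operatorname{Tr}(\mathsf a'\tau[\mathsf a])$ about $(\overline{\mathsf a},\overline{\mathsf a'})$. The linear terms are bounded and have zero mean. The remainder is at most $C(\|\mathsf a-\overline{\mathsf a}\|^2+\|\mathsf a'-\overline{\mathsf a'}\|^2)$, whose mean is $O(1/N)$. This proves (4.5).

For $\gamma\ne0$ the formula of Ref. [2] needs a correction. Let $\rho$ be normal and let $V_{ij}=U(\phi_i,\phi_j)/N$, with $U$ a fixed symmetric polynomial. Let $U_1$ and $\sigma_1^2$ be the mean and variance of $U(\phi_1,\phi_2)$ over $\phi_2$, and let $U_{11}=U(\phi_1,\phi_1)$.

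Reference [2] replaces $b_1$ by $\gamma U_1+(1-\gamma)U_{11}/N$. Given $\phi_1$, the discarded part has mean $\gamma(U_{11}-U_1)/N$ and second moment $\gamma^2\sigma_1^2/N+O(N^{-2})$. Its third and fourth moments are $O(N^{-2})$. By Taylor's formula, the first term of (4.4) acquires the extra contribution

$$
\frac1N\,\overline{\Big\{\tfrac12\gamma^2\sigma_1^2\,\rho''(E-\gamma U_1)-\gamma(U_{11}-U_1)\,\rho'(E-\gamma U_1)\Big\}}+O(N^{-2}).\tag{4.6}
$$

The determinant term changes by only $O(N^{-3/2})$, because $\tau$ is Lipschitz. The omitted contribution (4.6) is thus of the same order as the determinant term itself.

### C. Interactions of high rank

Taking $M=N$ and using (3.2) and (3.3), we obtain the full expansion under (H1)–(H3) in three further cases.

1. **Arbitrary interactions on the FCG.** If $|V_{ij}|\le J/N$ with $J$ fixed, then $\theta=C/N$. The matrix may have full rank and needs no structure.
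2. **Growing rank and arbitrary strength.** Suppose $V$ has rank $n\ge1$ and the projector onto its range satisfies $P_{ii}\le Cn/N$. Then $\theta=Cn/N$. The determinant formula has error $O(n^2/N^2)$ for all $n\le cN/(\ln N)^4$.
3. **Graphs of any topology.** Suppose each row of $V$ has at most $\ell$ non-zero entries, each of modulus at most $t$. Then $\theta=t+\ell t^2+1/N$ may be used. For $t=J/\ell$, with any fixed $J$, it suffices that $\ell\ge C(\ln N)^4$. More generally, $t$ may be as large as $c\,\ell^{-1/2}(\ln N)^{-2}$ for such $\ell$.

### D. Euclidean interactions

Reference [2] illustrates the limits of its method with a chain in which

$$
V_{ij}=V_0\exp[-(\phi_i-\phi_j)^2/\ell^2].\tag{4.7}
$$

Take $\gamma=0$, fixed $V_0>0$, bare energies of density $\rho$, positions with $|\phi_j-j|$ bounded, and $N\ge\ell$. The matrix $V$ is positive semidefinite and its norm is of order $\ell$.

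In (3.4), choose $u$ uniform on $n_0$ consecutive nodes containing $i$. The vector $e_i-u$ has zero sum and $\ell^1$ norm at most 2. On these nodes, $V$ differs from $V_0$ by $O(n_0^2/\ell^2)$. Hence $\theta(V)\le C(1/n_0+n_0^2/\ell^2)$, and the choice $n_0=\lceil\ell^{2/3}\rceil$ gives $\theta(V)\le C\ell^{-2/3}$.

Now take $d_{ij}=|i-j|/\ell^3$ and $M=3\ell^3$. The last sum in (4.2) is $O(1/\ell)$. The expansion therefore holds for every sufficiently large $\ell$, **uniformly in $N$**. The range need not grow with the system.

For the undistorted chain the result is explicit. Close it into a ring, with periodized interactions. The eigenvalues of $V$ are

$$
\hat V(k)=\sqrt\pi\,V_0\ell\,e^{-k^2\ell^2/4},\qquad |k|\le\pi,
$$

up to exponentially small terms. For large $N$, Sec. III B gives $\theta(V)\le N^{-1}\sum_k\min(1,|\hat V(k)|)\le C\sqrt{\ln\ell}/\ell$. Our bounds pass to the weak limit $N\to\infty$, so the infinite chain has

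$$
\langle g(E)\rangle=\rho(E-V_0)-\frac1\pi\operatorname{Im}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{m'\hat V(k)}{1+m\hat V(k)}+O\Big(\frac{\ln\ell}{\ell^2}\Big).\tag{4.8}
$$

Put $k_0=(2/\ell)\sqrt{\ln(\sqrt\pi V_0\ell)}$. The integrand differs from $(m'/m)\mathbf 1_{|k|<k_0}$ by at most $Ce^{-\ell^2|k^2-k_0^2|/4}$, apart from the exponentially small terms. The integral of this bound is $O(\ell^{-2}k_0^{-1})$. Therefore

$$
\langle g(E)\rangle=\rho(E-V_0)-\frac{2\sqrt{\ln\ell}}{\pi^2\ell}\,\frac{d}{dE}\arg m(E)+O\Big(\frac1{\ell\sqrt{\ln\ell}}\Big).\tag{4.9}
$$

This gives the leading change in the shape of the band as levels split off from it.

The theorem also applies on $\mathbb Z^\nu$, in any dimension $\nu$. Let $V_{ij}=R^{-\nu}w((i-j)/R)$, with $w$ even, bounded and compactly supported. Choose $d_{ij}=|i-j|/R^{\nu+1}$, $M=CR^{\nu(\nu+1)}$ and $\theta=CR^{-\nu}$. This gives the expansion with errors $O(R^{-\nu(p+1)})$, uniformly in the volume and with no smallness condition on $w$.

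## V. Limitations

The series is asymptotic, and we do not claim that it converges. Nor do we claim that the logarithm in (4.2) is necessary. Because of it, the theorem does not contain the convergent strong-disorder results [11–13]. Interactions with $\theta(V)$ of order one, such as nearest-neighbour hopping comparable with the disorder, are outside its scope.

Condition (H3) restricts the energy to the main band. The isolated levels, and the epidemic thresholds deduced from them in Ref. [2], are not treated. The purely vibrational problem, with all $\epsilon_j^0=0$, is also excluded, because the proof needs on-site disorder. In Secs. IV B and IV D, the interaction parameters and displacements were assumed bounded.

## VI. Conclusions

The averaged DOS of Hamiltonian (2.1) has an expansion to all orders at real energies, controlled by the single parameter $\theta(V)$. The formula of Ref. [2] is its first correction, and Eq. (4.4) gives the second. Low rank and infinite range are both unnecessary. It is enough that the entries of $V(1-iV)^{-1}$ be small compared with an inverse power of the logarithm of the effective volume.

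## Appendix A: Two estimates

Let $h$ be diagonal with $\operatorname{Im}h_j<0$. If $(1+hV)u=0$, then $\operatorname{Im}(Vu,u+hVu)=0$ forces $Vu=0$, and hence $u=0$. Thus the symmetric matrix $T[h]=V(1+hV)^{-1}$ exists.

The vector $y=T[h]v$ satisfies $y=V(v-hy)$, so $(v-hy,y)$ is real. This gives the Ward identity

$$
\operatorname{Im}(v,y)=\sum_j|\operatorname{Im}h_j|\,|y_j|^2 .\tag{A1}
$$

For two such matrices $h,\tilde h$, direct multiplication gives

$$
T[h]=T[\tilde h]-T[\tilde h](h-\tilde h)T[h],\tag{A2}
$$

and the same holds with the last product reversed.

Call a matrix *flat* if its norm is at most $C$, its entries are at most $C\theta$ in modulus, and each row and column has squared norm at most $C\theta$. Fix a node $a$ and put $W=\operatorname{diag}(e^{2d_{aj}})$.

**Lemma 1.** *If $|h_j|\le C$ and $\operatorname{Im}h_j\le-c$, then $T[h]$ is flat. If $\theta$ is below a suitable constant, $WT[h]W^{-1}$ is also flat.*

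*Proof.* Equation (A1) gives $\|T[h]\|\le1/c$. For $T^0=T[-i]$, it gives $\|T^0e_j\|^2\le\theta$. Using (A2) twice,

$$
T[h]=T^0-T^0(h+i)T^0+T^0(h+i)T[h](h+i)T^0 .
$$

Hence the entries of $T[h]$ are $O(\theta)$. Equation (A1) then bounds its rows and columns.

Put $B=WVW^{-1}-V$. The triangle inequality gives $|B_{ij}|\le|V_{ij}|(e^{2d_{ij}}-1)$. By (4.2) and Schur's test, $\|B\|\le\theta$. The matrix $(1+hV)^{-1}=1-hT[h]$ and its transpose are bounded by $C$. For small $\theta$,

$$
WT[h]W^{-1}-T[h]=(1+Vh)^{-1}B\,(1+hV+hB)^{-1}
$$

therefore has norm $O(\theta)$. Such a perturbation preserves flatness. ∎

For each $j\ne a$, let $\mathcal K_j$ be a Hilbert space with a unit vector $\Omega_j$. Let $X_j$ be an operator on it with $\|X_j\|\le\Lambda$ and $(\Omega_j,X_j\Omega_j)=0$. Let $X_a$ be a number with $|X_a|\le\Lambda$. On the augmented space $\mathbb C^N\otimes\bigotimes_{j\ne a}\mathcal K_j$, put

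$$
X=\sum_j|j\rangle\langle j|\otimes X_j,\qquad \Psi=e_a\otimes\bigotimes_{j\neq a}\Omega_j .
$$

**Lemma 2.** *If $A$ is flat and $s=\sqrt{(k+1)\theta}\le1$, then*

$$
\|A(XA)^k\Psi\|\le C^{k+1}\Lambda^ks^{k+1},\qquad
|(\Psi,A(XA)^k\Psi)|\le C^{k+1}\Lambda^ks^{2+2\lceil k/2\rceil}.\tag{A3}
$$

*Proof.* Decompose the space into orthogonal sectors labelled by the set $S$ of nodes $j$ whose factor is orthogonal to $\Omega_j$. Let $\Pi$ act in the sector $S$ as the coordinate projector of $\mathbb C^N$ onto $S\cup\{a\}$.

The matrix $A$ preserves each sector. For $|S|\le k$, flatness gives $\|\Pi A\Pi\|\le Cs^2$ and $\|\Pi A\|,\|A\Pi\|\le Cs$. With $Z=s^{-1}\Pi+1-\Pi$, it follows that $\|ZAZ\|\le C$ on these sectors.

Centring gives $(1-\Pi)X(1-\Pi)=0$. Hence $X=X_++X_-+X_0$, where

$$
X_+=\Pi X(1-\Pi),\qquad X_-=(1-\Pi)X\Pi,\qquad X_0=\Pi X\Pi .
$$

These change $|S|$ by $+1$, $-1$ and $0$, respectively. Moreover, $Z^{-1}XZ^{-1}=sX_++sX_-+s^2X_0$ and $Z^{-1}\Psi=s\Psi$. Write

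$$
A(XA)^k\Psi=s\,Z^{-1}(ZAZ)\big[(Z^{-1}XZ^{-1})(ZAZ)\big]^k\Psi .
$$

Only sectors with $|S|\le k$ occur, and $\|Z^{-1}\|\le1$. This proves the first bound.

In the scalar product with $\Psi$, the leftmost $Z^{-1}$ supplies another factor $s$. A non-zero term contains equally many factors $X_+$ and $X_-$. For odd $k$ it therefore contains an $X_0$, which supplies one more power of $s$. ∎

We use two realizations, in both of which $\Omega_j=1$ and $X_j$ is a multiplication operator.

- *Real realization.* Take $\mathcal K_j=L^2(\rho_jd\epsilon)$. The first bound in (A3) is then a mean-square estimate.
- *Contour realization.* Take $\mathcal K_j=L^2(\Gamma,|\mu_j|)$ with the norm
$$\|F\|^2=|\mu_j(F)|^2+\int|F-\mu_j(F)|^2\,d|\mu_j|,\qquad \mu_j(F)=\int F\,d\mu_j .$$
This is equivalent to the usual norm, with absolute constants, and $(1,F)=\mu_j(F)$. Thus $\|X_j\|\le C\sup_\Gamma|X_j|$. The scalar product in (A3) is the integral of $(A(XA)^k)_{aa}$ against $\prod_{j\ne a}\mu_j$.

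Apply the contour realization with $A=T$ and $X_j=\xi_j$, and then integrate over $\epsilon_a\in\Gamma$. This proves the stated bound on $c_k(a)$ when $(k+1)\theta\le1$. Otherwise that bound follows from the operator-norm estimate $|c_k(a)|\le C^{k+1}$.

## Appendix B: Configurational averaging and the remainder

We prove (4.3). We may assume that $M$ exceeds any constant depending on $K$ and $p$. Otherwise $\theta\ge1/M$ is bounded below, and (4.3) follows from (2.3) and the bounds on $c_k$.

Put $\eta=M^{-2p-4}$ and $z=E+i\eta_0$, with $0<\eta_0\le\eta$. All estimates below are uniform in $\eta_0$.

### 1. Damping

For $j\ne a$, replace $\epsilon_j$ by

$$
\epsilon_j^*=\frac{\epsilon_j-i\eta_j}{1+i\eta_j\epsilon_j},\qquad \eta_j=\eta\,e^{-2d_{aj}},
$$

and keep $\epsilon_a^*=\epsilon_a$. The star labels damped quantities and does not denote conjugation.

The variable $u=(\epsilon+i)/(\epsilon-i)$ maps the lower half-plane onto the unit disc. In this variable the replacement is $u\mapsto\lambda_ju$, where $\lambda_j=(1-\eta_j)/(1+\eta_j)$.

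The bound (2.3) remains valid when the $\epsilon_j$, $j\ne a$, lie in the closed lower half-plane. The expression it bounds is harmonic in each of them. By Poisson's formula, damping node $j$ therefore has the same effect on its average as convolving the density of $\arg u$ with the Poisson kernel of radius $\lambda_j$.

That density is $\frac12(1+\epsilon^2)\rho_j(\epsilon)$, which has bounded variation on the circle by (H1). A rotation through $t$ changes it by at most $C|t|$ in $L^1$. The convolution thus changes it by at most $C\eta_j\ln(2/\eta_j)\le C\sqrt{\eta_j}$. Damping one node at a time gives

$$
|\operatorname{Im}\langle G_{aa}\rangle-\operatorname{Im}\langle G^*_{aa}\rangle|\le C\sum_{j\ne a}\sqrt{\eta_j}\le CM\sqrt\eta\le C\theta^{p+1}.\tag{B1}
$$

Put $x_j=z-\epsilon_j^*$, $f_j^*=1/x_j$, $m_j^*=\langle f_j^*\rangle$ and $\xi_j^*=f_j^*-m_j^*$.

The identity $1-|u|^2=-4\operatorname{Im}\epsilon/|\epsilon-i|^2$ implies $-\operatorname{Im}\epsilon_j^*\ge\frac14\eta_j(1+|\epsilon_j^*|^2)$. Consequently, on the whole closed lower half-plane,

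$$
-\operatorname{Im}f_j^*\ge c\,\eta_j\,(1+|f_j^*|^2),\qquad j\ne a .\tag{B2}
$$

On $\Gamma$ we have $1+|\epsilon_j|\le C|E-\epsilon_j|$, so

$$
f_j^*=\frac{1+i\eta_j\epsilon_j}{z-\epsilon_j+i\eta_j(1+z\epsilon_j)}=f_j+O(\eta).\tag{B3}
$$

This also holds for $j=a$, with $\eta_a=0$. By (2.5), $m_j^*=m_j+O(\eta)$. Lemma 1 therefore applies to $A=T[m^*]$, and (A2) gives $\|A-T\|\le C\eta$.

Let $y=T[f^*]e_a$. Since $G^*=f^*-f^*T[f^*]f^*$ is admissible in $\epsilon_a$,

$$
\langle G_{aa}^*\rangle=m_a^*-\int_\Gamma(f_a^*)^2\,\langle y_a\rangle_a\,d\mu_a .\tag{B4}
$$

Here $\langle\cdot\rangle_a$ averages over all energies except $\epsilon_a$. From now on $\epsilon_a\in\Gamma$ is fixed, so $|\xi_a^*|\le C$.

### 2. A deterministic bound

Let the other energies lie anywhere in the closed lower half-plane. Equations (A1) and (B2) give

$$
\sum_{j\ne a}\eta_j(1+|f_j^*|^2)|y_j|^2\le C|y_a| .\tag{B5}
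$$

By (A2), $y=Ae_a-A\xi^*y$. In particular,

$$
(1+A_{aa}\xi_a^*)\,y_a=A_{aa}-\sum_{j\ne a}A_{aj}\xi_j^*y_j .
$$

Here $|A_{aa}\xi_a^*|\le C\theta\le\frac12$. Also, by Lemma 1,

$$
\sum_{j\ne a}|A_{aj}|^2/\eta_j\le\eta^{-1}\|WAW^{-1}e_a\|^2\le C/\eta .
$$

The Cauchy–Schwarz inequality and (B5) now give $|y_a|\le C+C(|y_a|/\eta)^{1/2}$. Hence $|y_a|\le C/\eta$. Returning to (B5), we find

$$
\|W^{-1/2}y\|\le C/\eta .\tag{B6}
$$

In particular, $y$ is admissible in each $\epsilon_j$, $j\ne a$.

### 3. Truncation

For an integer $L\ge1$ and $j\ne a$, define

$$
\hat f_j=-i\sum_{l=1}^L(1-ix_j)^{-l},\qquad\text{so that}\qquad f_j^*-\hat f_j=\frac{1}{x_j(1-ix_j)^L}.
$$

Since $\operatorname{Im}x_j>0$, we have $|1-ix_j|^2\ge1+|x_j|^2$. Thus $\hat f_j$ is admissible and bounded by $L$. On $\Gamma$, Eq. (B3) gives $|x_j|\ge\delta/2$, and hence $|f_j^*-\hat f_j|\le Ce^{-cL}$.

Put $\hat\xi_j=\hat f_j-\langle\hat f_j\rangle$ for $j\ne a$, and $\hat\xi_a=\xi_a^*$. Let $r=\xi^*-\hat\xi$, so that $r_a=0$. Then $|\hat\xi_j|\le CL$ everywhere. On $\Gamma$, by (2.5) and (B3),

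$$
|r_j|\le Ce^{-cL},\qquad \hat\xi_j=\xi_j+O(\eta+e^{-cL}).\tag{B7}
$$

Iterate the equation $y=Ae_a-Ary-A\hat\xi y$ a total of $q$ times. With $v^{(k)}=A(\hat\xi A)^ke_a$, the symmetry of $A$ gives

$$
y_a=\sum_{k<q}(-1)^kv_a^{(k)}+R_1+R_2,\tag{B8}
$$

where

$$
R_1=-\sum_{k<q}(-1)^k\sum_{j\ne a}v_j^{(k)}r_jy_j,\qquad R_2=(-1)^q\sum_jv_j^{(q-1)}\hat\xi_jy_j .
$$

### 4. The remainders

Put $A_W=WAW^{-1}$. Then $Wv^{(k)}=A_W(\hat\xi A_W)^ke_a$, so $|v_j^{(k)}|\le(CL)^{k+1}e^{-2d_{aj}}$. By (B6), $|y_j|\le Ce^{d_{aj}}/\eta$.

Each summand $v_j^{(k)}r_jy_j$ in $R_1$ is admissible in $\epsilon_j$. Move this one variable to $\Gamma$, leaving the other averaged variables real. Equations (B7) and (4.2) give

$$
|\langle R_1\rangle_a|\le qM\eta^{-1}(CL)^qe^{-cL}.\tag{B9}
$$

For $R_2$, keep all the averaged variables real. By (B6), $|R_2|\le CL\eta^{-1}\|Wv^{(q-1)}\|$. If $q\theta\le1$, Lemma 2 applies to $A_W$ in the real realization and gives

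$$
|\langle R_2\rangle_a|\le\eta^{-1}\big(CL\sqrt{q\theta}\,\big)^q .\tag{B10}
$$

With $c$ as in (B9), choose

$$
q=\Big\lceil\frac{\beta_1\ln M}{\ln\ln M}\Big\rceil,\qquad L=\lceil\beta_2\ln M\rceil,\qquad \beta_1=9p+15,\qquad c\beta_2=3\beta_1+3p+7 .
$$

Since $\theta\le(\ln M)^{-4}$, for large $M$ we have

$$
CL\sqrt{q\theta}\le(\ln M)^{-1/3},\qquad (CL)^q\le M^{3\beta_1},\qquad 2p<q\le M .
$$

Both (B9) and (B10) are therefore at most $M^{-p-1}\le\theta^{p+1}$.

### 5. The explicit terms

Each $v_a^{(k)}$ is a polynomial in admissible functions. In its average, all the variables can be moved to $\Gamma$, where $|\hat\xi_j|\le C$ by (B7). Lemma 2 in the contour realization gives

$$
|\langle v_a^{(k)}\rangle_a|\le C^{k+1}\big((k+1)\theta\big)^{1+\lceil k/2\rceil},\qquad k<q .
$$

For $2p-1\le k<q$, the exponent is at least $p+1$. Extract $\theta^{p+1}$ and use $(k+1)\theta\le q\theta$ in the remaining powers. For large $M$ we have $C^2q\theta\le\frac12$, so these terms sum to at most $C_p\theta^{p+1}$.

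For $k\le2p-2$, replace $A$ by $T$ and $\hat\xi$ by $\xi$, one factor at a time. In the contour realization all factors have norm at most $C$. Each replacement costs $O(\eta+e^{-cL})$ in norm, so the total error is at most $C_p\theta^{p+1}$.

Insert these estimates into (B8) and (B4), and use (B3) for the node $a$. We obtain

$$
\Big|\langle G_{aa}^*\rangle-m_a-\sum_{k=0}^{2p-2}c_k(a)\Big|\le C_p\theta^{p+1}.
$$

Together with (B1), this proves (4.3). ∎
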